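\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Schwarz lemma with optimal torsion growth]{A Schwarz lemma for almost-Hermitian manifolds with torsion of optimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Yau's Schwarz Lemma on complete almost-Hermitian manifolds with no assumption on the $(2,0)$ part of the curvature. The torsion may be unbounded, provided that its growth satisfies an integral condition. We show that this condition is optimal, both for Hermitian and for almost-K\"ahler metrics. The proof replaces Laplacian comparison by an integral estimate for Green's functions, and also gives a local Schwarz Lemma.
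\end{abstract}

\maketitle

\section{Introduction}

Ahlfors \cite{Ah} derived the Schwarz--Pick lemma from negative curvature, and Chern \cite{Che} and Lu \cite{Lu} carried his argument to higher dimensions. Yau \cite{Ya} proved a Schwarz Lemma on every complete K\"ahler manifold with Ricci curvature bounded below. Chen and Yang \cite{CY} allowed Hermitian domains with bounded torsion, and Tosatti \cite{To} removed the integrability of the complex structures. His theorem gives $f^*\ti g\le (K_1/K_2)g$ when the domain is complete with second Ricci curvature at least $-K_1$ and the target has bisectional curvature at most $-K_2<0$. It has two auxiliary hypotheses on the domain: the torsion is bounded, and the $(2,0)$ part of the curvature is bounded. Here and below, curvature and torsion are those of the canonical connection.

The second hypothesis is a bound on certain derivatives of the Nijenhuis tensor. It enters through a comparison theorem for the distance function, and the later almost-Hermitian Schwarz Lemmas known to us retain it in some form. For example it appears in \cite{CN}, while W.~Yu \cite{Yu1} allows the torsion to grow linearly and the $(2,0)$ part to grow quadratically. For Hermitian metrics the $(2,0)$ part vanishes. In that case Yu \cite{Yu2} obtained a maximum principle, and Miao, Wu and Yang \cite{MWY} a Liouville theorem, for torsion of linear growth. The latter authors also showed, by an example on $\mathbb C^2\times\mathbb D$, that growth of order $1+\ve$ is too fast.

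We show that the second hypothesis can be deleted, and we find the exact growth rate that can replace the first. Let $\tau$ be the torsion, fix a point $o$, and put $T(t)=\sup_{B(o,t)}|\tau|$. Our condition is
\begin{equation}\label{growth}
\int_1^\infty\frac{dt}{1+T(t)}=\infty.
\end{equation}
It does not depend on $o$, and it holds for instance when $T(t)=O(t\log t)$.

\begin{theorem}\label{main}
Let $(M^{2n},J,g)$ be a complete almost-Hermitian manifold with second Ricci curvature at least $-K_1$, whose torsion satisfies \eqref{growth}. Let $(\ti M,\ti J,\ti g)$ be an almost-Hermitian manifold with bisectional curvature at most $-K_2<0$. If $f:M\to\ti M$ is a non-constant almost-complex map, then $K_1>0$ and $\tr_gf^*\ti g\le K_1/K_2$. In particular
$$f^*\ti g\le\frac{K_1}{K_2}\,g.$$
\end{theorem}

This is new even for bounded torsion (see Remark \ref{example}). It follows from a local estimate, which does not require completeness.

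\begin{theorem}\label{local}
Suppose that a ball $B(o,L)$ in $(M^{2n},J,g)$ has compact closure, and that the second Ricci curvature is at least $-K_1\le0$ on it. If $\ti M$ is as above and $f:B(o,L)\to\ti M$ is almost-complex, then
$$\tr_gf^*\ti g\,(o)\le\frac{K_1}{K_2}+\frac{C}{K_2}\left(\int_0^L\frac{t\,dt}{1+t\,(T(t)+\sqrt{K_1})}\right)^{-1},$$
where $C$ depends only on $n$.
\end{theorem}

\begin{cor}\label{gradient}
Let $M^{2n}$ be a complete almost-Hermitian manifold with non-negative second Ricci curvature, and let $f:M\to\mathbb C$ be $J$-holomorphic. On every ball $B=B(x,L)$,
$$|df|^2(x)\le C(n)\left(\frac1{L^2}+\frac{\sup_B|\tau|}{L}\right)\sup_B|f|^2.$$
If \eqref{growth} holds and $f$ is bounded, then $f$ is constant.
\end{cor}

Let $\rho$ be the distance from $o$. If $|\tau|=O((1+\rho)^\delta)$ and $|f|=O((1+\rho)^d)$ with $\delta,d\ge0$, then the choice $L=1+\rho(x)$ gives $|df|^2=O((1+\rho)^{2d+\delta-1})$. For Hermitian metrics this was proved with any larger exponent in \cite[Section 1.1]{MWY}, where the endpoint was left as a question.

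The Schwarz Lemma for volume forms \cite[Theorem 1.2]{To} improves in the same way.

\begin{theorem}\label{volume}
Let $M^{2n}$ be a complete almost-Hermitian manifold that satisfies \eqref{growth}, with second Ricci curvature bounded below and scalar curvature at least $-nK_1\le0$. If $\ti M^{2n}$ has first Ricci curvature at most $-K_2<0$, then every almost-complex map $f:M\to\ti M$ satisfies $f^*dV_{\ti g}\le(K_1/K_2)^ndV_g$.
\end{theorem}

The torsion has two components. One vanishes when $J$ is integrable, and the other when the fundamental form $\omega$ is closed. One might hope that Yau's theorem needs no torsion hypothesis in the second, almost-K\"ahler, case. In fact \eqref{growth} cannot be weakened in either case.

\begin{theorem}\label{sharp}
Let $\kappa:[0,\infty)\to(0,\infty)$ be any non-decreasing function with $\int_0^\infty dt/\kappa(t)<\infty$. There is a complete almost-Hermitian manifold $M^{2n}$ with positive second Ricci curvature and $|\tau|\le\kappa(\rho)$ that carries a non-constant bounded $J$-holomorphic function. It can be chosen to be
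\begin{itemize}
\item[(a)] Hermitian, for every $n\ge3$;
\item[(b)] almost-K\"ahler, for every $n\ge5$.
\end{itemize}
\end{theorem}

Part (a) extends the example of \cite{MWY} from powers to all growth rates. We know of no earlier example as in (b). We have not decided whether \eqref{growth} can be omitted when $n=2$, or for almost-K\"ahler metrics when $n=3,4$. The hypothesis on the target is the same as in \cite{To}.

The proof of Theorem \ref{local} never differentiates the distance function twice. The Riemannian Ricci tensor differs from the second Ricci curvature by a divergence and by terms quadratic in the torsion. In an integrated Bochner formula, weighted by a Green's function, the divergence can be integrated by parts and absorbed. This produces local barriers, which replace the Laplacian comparison theorem. The Bochner identity that we use is an elliptic version of one of Hamilton \cite{Ha}. The use of integrated Bochner formulas to rule out explosion of Brownian motion goes back to Bakry \cite{Ba}. See \cite{PRS} for the relation between non-explosion and maximum principles, and \cite{Gr} for Riemannian criteria similar to \eqref{growth}.

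In section 2 we compare the two Ricci tensors, and in section 3 we construct the barriers. Section 4 contains the maximum principle, and section 5 the proofs of the Schwarz Lemmas. Theorem \ref{sharp} is proved in section 6.

\section{Almost-Hermitian manifolds and the canonical connection}

We follow the conventions of \cite{To}. Manifolds are connected, and in sections 2 and 3 the constants $C,c>0$ depend only on $n$.

The canonical connection $\nabla$ of $(M,J,g)$ is the unique connection with $\nabla g=\nabla J=0$ whose torsion has no $(1,1)$ part. In a local unitary coframe $\{\theta^i\}$ of $(1,0)$-forms, its connection, torsion and curvature forms satisfy
$$d\theta^i=-\theta^i_j\wedge\theta^j+\Theta^i,\qquad \Omega^i_j=d\theta^i_j+\theta^i_k\wedge\theta^k_j.$$
If we write $(d\theta^i)^{(1,1)}=-\Gamma^i_j\wedge\theta^j$ with $\Gamma^i_j$ of type $(0,1)$, then
\begin{equation}\label{connection}
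\theta^i_j=\Gamma^i_j-\ov{\Gamma^j_i}.
\end{equation}
The fundamental form is $\omega=\sqrt{-1}\,\theta^i\wedge\ov{\theta^i}$. If $d\omega=0$, then $\Theta$ has no $(2,0)$ part.

For a $2$-form $\alpha$, let $\tr\alpha$ be the sum of the coefficients of the $\theta^k\wedge\ov{\theta^k}$ in $\alpha$. The \emph{second Ricci curvature} is the Hermitian matrix $R'=(\tr\Omega^i_j)$, and its trace is the scalar curvature. The \emph{first Ricci curvature} is $(\Omega^i_i)^{(1,1)}$. If $(\Omega^j_i)^{(1,1)}=R^j_{ik\bar\ell}\,\theta^k\wedge\ov{\theta^\ell}$, the \emph{bisectional curvature} of two unit vectors $X,Y$ of type $(1,0)$ is $R^j_{ik\bar\ell}X^i\ov{X^j}Y^k\ov{Y^\ell}$.

Let $R$ be the real curvature tensor of $\nabla$, and let $\{v_a\}_{a=1}^{2n}$ be a real orthonormal frame. As a quadratic form on real vectors,
$$R'(X,X)=\frac12\sum_ag(R(v_a,Jv_a)JX,X).$$
We write $D$ for the Levi-Civita connection, and $R^D$ and $\Ric$ for its curvature and Ricci tensors.

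\begin{lemma}\label{ricci}
There are smooth tensors $P$ and $Q$, with $|P|\le C|\tau|$ and $|Q|\le C|\tau|^2$, such that
$$\Ric(X,X)=R'(X,X)+\sum_a(D_{v_a}P)(v_a,X,X)+Q(X,X).$$
\end{lemma}

\begin{proof}
Write $\nabla=D+A$. Both connections are metric, so $A$ is determined linearly by $\tau$ and $|A|\le C|\tau|$. We have
$$R(X,Y)-R^D(X,Y)=(D_XA)_Y-(D_YA)_X+[A_X,A_Y],\qquad D_XJ=-[A_X,J].$$
Consider a $2$-tensor obtained by contracting $DA$ with copies of $g$ and $J$. It has the form $\sum_a\Phi^a\cdot D_{v_a}A$, with $\Phi$ built from $g$ and $J$. Since $|D\Phi|\le C|A|$, it equals the divergence of $\Phi\cdot A$ up to a term bounded by $C|A|^2$.

It therefore suffices to show that $R'\equiv\Ric$, where $\equiv$ means equality modulo contractions of $R-R^D$ with $g$ and $J$. The tensor $R^D$ satisfies the first Bianchi identity, and $R(X,Y)$ commutes with $J$. Summing over $a$, we get
\begin{align*}
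2R'(X,X)&=-g(R(v_a,Jv_a)X,JX)\\
&\equiv g(R(Jv_a,X)v_a,JX)+g(R(X,v_a)Jv_a,JX)\\
&=g(R(X,Jv_a)Jv_a,X)+g(R(X,v_a)v_a,X)\equiv2\Ric(X,X).\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{example}
Bounds on $\tau$ and $R'$ give no control of the $(2,0)$ part of the curvature. Let $a:\mathbb C\to\mathbb C$ be smooth with bounded gradient. On $\mathbb C^3$ take the unitary coframe
$$\theta^1=dz^1,\qquad\theta^2=dz^2,\qquad\theta^3=dz^3+a(z^2)\,d\ov{z^1}.$$
By \eqref{connection}, the only non-zero connection forms are $\theta^3_2=-\ov{\theta^2_3}=a_z\ov{\theta^1}$. The metric is complete, the torsion is bounded, and $R'=\mathrm{diag}(0,-|a_z|^2,|a_z|^2)$. However $(\Omega^2_3)^{(2,0)}=\ov{a_{z\bar z}}\,\theta^1\wedge\theta^2$ can exceed any prescribed growth rate.
\end{remark}

\section{The canonical Laplacian}

The canonical Laplacian $\Delta u$ is the trace of $\nabla du$. Let $\Delta_g$ be the Laplace--Beltrami operator. By \cite[Lemmas 3.1 and 3.2]{To},
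\begin{equation}\label{lap}
\Delta u=-\tr d(\del u-\ov\del u)=\Delta_gu+g(V,Du),\qquad|V|\le C|\tau|,
\end{equation}
and $V=0$ if $d\omega=0$. Integrals are taken with respect to $dV_g$.

\begin{lemma}\label{key}
Suppose that $|\tau|\le1$ and $R'\ge-1$ on an open set $U$, and that $G>0$ solves $\Delta_gG=G$ on $U$. For every Lipschitz function $\eta\ge0$ with compact support in $U$,
$$\int\eta^4|D\log G|^4\,G\le C\int(\eta+|D\eta|)^4\,G.$$
\end{lemma}

\begin{proof}
Put $\phi=\log G$ and $w=|D\phi|^2$, so that $\Delta_g\phi=1-w$. Bochner's formula reads
$$\tfrac12\Delta_gw=|D^2\phi|^2-g(D\phi,Dw)+\Ric(D\phi,D\phi),$$
and hence
\begin{equation}\label{bochner}
\tfrac12\Delta_g(Gw)=G\left(|D^2\phi|^2+\Ric(D\phi,D\phi)+\tfrac12w\right).
\end{equation}
Let $F=(1+|D^2\phi|^2)^{1/4}\ge1$. Then $|D^2\phi|\le F^2$, and $w=1-\Delta_g\phi$ gives $|D\phi|\le CF$. Thus $|D(Gw)|\le CF^3G$. Multiplying \eqref{bochner} by $\eta^4$ and integrating by parts, we obtain
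$$\int\eta^4|D^2\phi|^2G\le C\int\eta^3|D\eta|F^3G-\int\eta^4\Ric(D\phi,D\phi)\,G.$$

We insert Lemma \ref{ricci} in the last term. The contribution of $R'$ and $Q$ is at most $C\int\eta^4F^2G$. After one integration by parts, the contribution of $P$ is at most
$$\int|P|\,\bigl|D(\eta^4G\,D\phi\otimes D\phi)\bigr|\cdot C\le C\int\left(\eta^3|D\eta|F^2+\eta^4F^3\right)G.$$
Since $F\ge1$, these estimates combine to
$$\int(\eta F)^4G\le C\int(\eta F)^3(\eta+|D\eta|)\,G.$$
H\"older's inequality and $|D\phi|\le CF$ finish the proof.
\end{proof}

The next result is our substitute for Laplacian comparison.

\begin{prop}\label{barrier}
There are constants $C_0>0$ and $c_0\in(0,1)$, depending only on $n$, with the following property. Suppose that $B(x,r)$ has compact closure, and that $|\tau|\le r^{-1}$ and $R'\ge-r^{-2}$ on it. Then there are a domain $W\ni x$ with $\ov W\subset B(x,r)$ and a function $\zeta\in C^\infty(\ov W)$ such that
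$$0<\zeta\le1,\qquad\zeta|_{\del W}=1,\qquad\zeta(x)\le1-c_0,\qquad\Delta\zeta\le C_0r^{-2}.$$
\end{prop}

\begin{proof}
By scaling we may assume $r=1$. Choose a smooth domain $W$ that contains the closed ball of radius $4/5$ about $x$, with $\ov W\subset B(x,1)$. If $\del W$ is empty, take $\zeta$ constant. Otherwise solve $\Delta_g\psi=\psi$ in $W$ with $\psi=1$ on $\del W$. The maximum principle gives $0<\psi\le1$.

Let $G>0$ be the Dirichlet Green's function of $1-\Delta_g$ on $W$ with pole $x$. Since $(1-\Delta_g)(1-\psi)=1$, we have
$$1-\psi(x)=\int_WG.$$
To bound this from below, choose $5$-Lipschitz functions $\chi,\eta$ of the distance $d$ from $x$, with values in $[0,1]$, as follows. The function $\chi$ equals $1$ for $d\le2/5$ and $0$ for $d\ge3/5$. The function $\eta$ equals $1$ for $2/5\le d\le3/5$ and is supported in $1/5\le d\le4/5$. By H\"older's inequality and Lemma \ref{key} on $W\setminus\{x\}$,
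$$1=\chi(x)=\int_W\bigl(g(D\chi,DG)+\chi G\bigr)\le5\int_W\eta|D\log G|\,G+\int_WG\le C\int_WG.$$
Hence $\psi(x)\le1-c$.

Finally let $\zeta=\psi^{1/2}$. The square root absorbs the first order term in \eqref{lap}:
$$\Delta\zeta\le\frac\zeta2-\frac{|D\zeta|^2}{\zeta}+C|D\zeta|\le C_0\zeta\le C_0.\qedhere$$
\end{proof}

\section{The Maximum Principle}

We now chain the barriers together to get a local form of Yau's maximum principle.

\begin{theorem}\label{maxprinc}
Suppose that $B(o,L)$ has compact closure. Let $\kappa\ge0$ be a non-decreasing function such that $|\tau|\le\kappa(t)$ and $R'\ge-\kappa(t)^2$ on $B(o,t)$, for $0<t<L$. Let $A,\alpha>0$, and suppose that $v\in C^2(B(o,L))$ satisfies $\Delta v\ge Av^{1+\alpha}$ wherever $v>0$. If $v(o)>0$, then
$$A\,v(o)^\alpha\int_0^L\frac{t\,dt}{1+t\kappa(t)}\le C(n,\alpha).$$
\end{theorem}

\begin{proof}
Replacing $v$ by $A^{1/\alpha}v$, we may assume $A=1$. For $0\le s<L$ let
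$$\mu(s)=\Bigl(\max_{\rho\le s}v\Bigr)^{-\alpha}.$$
This function is positive and non-increasing. Call a pair $(s,r)$ \emph{admissible} if $s\ge0$, $r>0$, $s+r<L$ and $r\kappa(s+r)\le1$.

We first find $c_1=c_1(n,\alpha)\in(0,1)$ such that
\begin{equation}\label{step}
\mu(s+r)\le\mu(s)-c_1r^2\quad\text{if $(s,r)$ is admissible and $r^2\le\mu(s)$.}
\end{equation}
Let $x$ be a point where $v$ attains its maximum $m$ on $\{\rho\le s\}$. Proposition \ref{barrier} applies to $B(x,r)\subset B(o,s+r)$ and gives $W$ and $\zeta$. Fix $\delta\in(0,1/2]$ with $C_0\delta<2^{-1-\alpha}$, and set $\ve=\delta r^2m^{1+\alpha}\le m/2$. Let $y$ be a maximum point of $v-\ve\zeta$ on $\ov W$. Then
$$v(y)\ge m-\ve\zeta(x)+\ve\zeta(y)\ge m/2.$$
If $y$ were in $W$, we would have
$$(m/2)^{1+\alpha}\le\Delta v(y)\le\ve\Delta\zeta(y)\le C_0\delta m^{1+\alpha},$$
contrary to the choice of $\delta$. So $y\in\del W$, and $v(y)\ge m+c_0\ve$. With $q=r^2/\mu(s)\le1$, this gives $\mu(s+r)\le\mu(s)(1+c_0\delta q)^{-\alpha}$. By convexity in $q$, we obtain \eqref{step} with $c_1=1-(1+c_0\delta)^{-\alpha}$.

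Next we remove the restriction $r^2\le\mu(s)$. Let $\Lambda=(1-\sqrt{1-c_1})^{-1}$. We claim that $r\le\Lambda\mu(s)^{1/2}$ for every admissible pair. If not, define $s_0=s$ and $s_{j+1}=s_j+\mu(s_j)^{1/2}$. By induction, using \eqref{step},
$$\mu(s_j)\le(1-c_1)^j\mu(s),\qquad s_{j+1}\le s+\Lambda\mu(s)^{1/2}<s+r.$$
This forces $\mu(s+r)=0$, which is impossible, and the claim follows. We may thus apply \eqref{step} to $(s,r/\Lambda)$. With $c_2=c_1\Lambda^{-2}$, we get
$$\mu(s)-\mu(s+r)\ge c_2r^2\quad\text{for every admissible pair.}$$

Finally, for $0<t<L$, divide $[t/2,t]$ into $N=\lfloor1+t\kappa(t)\rfloor$ equal intervals. Each gives an admissible pair, so
$$\mu(t/2)-\mu(t)\ge\frac{c_2t^2}{4N}\ge\frac{c_2}{4}\,\frac{t^2}{1+t\kappa(t)}.$$
Divide by $t$ and integrate. For $0<e<L$,
$$\int_e^L\frac{\mu(t/2)-\mu(t)}{t}\,dt\le\int_{e/2}^e\frac{\mu(t)}t\,dt\le\mu(0)\log2.$$
Since $\mu(0)=v(o)^{-\alpha}$, letting $e\to0$ proves the theorem.
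\end{proof}

\begin{cor}\label{global}
Let $M$ be complete, with $R'$ bounded below and torsion satisfying \eqref{growth}. If $u\ge0$ is $C^2$ and $\Delta u\ge Au^{1+\alpha}-Bu$, where $A,\alpha>0$ and $B\ge0$, then $u\le(B/A)^{1/\alpha}$.
\end{cor}

\begin{proof}
Let $u_0=(B/A)^{1/\alpha}$ and $v=u-u_0$. Where $v>0$,
$$\Delta v\ge Au(u^\alpha-u_0^\alpha)\ge A\min(1,\alpha)\,u^\alpha v\ge A\min(1,\alpha)\,v^{1+\alpha}.$$
Suppose $R'\ge-K$ with $K\ge0$, and take $\kappa=T+\sqrt K$ in Theorem \ref{maxprinc}. By \eqref{growth}, the integral there tends to infinity with $L$. Hence $v(o)\le0$, and $o$ is arbitrary.
\end{proof}

\section{The Schwarz Lemma}

We use two pointwise inequalities from \cite[Section 5]{To}, which are the almost-Hermitian versions of the Chern--Lu formulas. Neither involves the torsion or the $(2,0)$ part of the curvature. Let $f:M\to\ti M$ be almost-complex.

If $R'\ge-K_1$ and $\ti M$ has bisectional curvature at most $-K_2$, then $u=\tr_gf^*\ti g$ satisfies
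\begin{equation}\label{CL}
\tfrac12\Delta u\ge K_2u^2-K_1u.
\end{equation}
Here the trace is that of Hermitian forms, so that $f^*\ti g\le ug$.

If both manifolds have dimension $2n$, the scalar curvature of $M$ is at least $-nK_1$, and the first Ricci curvature of $\ti M$ is at most $-K_2<0$, then $w=f^*dV_{\ti g}/dV_g\ge0$ satisfies
\begin{equation}\label{CLvol}
\tfrac12\Delta w\ge nK_2w^{1+1/n}-nK_1w.
\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
By \eqref{CL}, the function $v=u-K_1/K_2$ satisfies $\Delta v\ge2K_2uv\ge2K_2v^2$ where it is positive. Apply Theorem \ref{maxprinc} with $\alpha=1$ and $\kappa=T+\sqrt{K_1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{volume}]
Corollary \ref{global} and \eqref{CL} give $u\le\max(K_1,0)/K_2$, which is Theorem \ref{main}. Corollary \ref{global} and \eqref{CLvol} give Theorem \ref{volume}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gradient}]
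We may assume $S=\sup_B|f|>0$. View $f$ as a map from $B$ to the disc of radius $2S$. The Poincar\'e metric of curvature $-1$ on this disc is at least $S^{-2}|dz|^2$. The integral in Theorem \ref{local} is at least $L^2/(2+2L\sup_B|\tau|)$, and the estimate follows. The last assertion is a special case of Theorem \ref{main}.
\end{proof}

\section{Optimality of the growth condition}

In this section we prove Theorem \ref{sharp}. Both examples are built from a slowly varying function $h$, which will be the local length scale of the metric.

\begin{lemma}\label{h}
Let $\kappa$ be as in Theorem \ref{sharp}, let $\Lambda\ge1$, and put $h_0=2\Lambda/\kappa(0)$. For every $\ve>0$ there is a smooth function $h:\mathbb R\to(0,h_0]$ with $\int_0^\infty h<\infty$ and
$$\frac{\Lambda}{h(s)}\le\kappa\Bigl(\frac{|s|}\Lambda\Bigr),\qquad0<-h'\le\ve h,\qquad|h''|\le\ve|h'|,\qquad|h'''|\le\ve^2|h'|.$$
\end{lemma}

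\begin{proof}
Let $k(s)=2\Lambda/\kappa(\max(s,0)/\Lambda)$ and $\varphi(s)=\ve/(\pi\cosh\ve s)$, and set $h=k*\varphi$. The function $k$ is non-increasing, bounded by $h_0$, and integrable on $(0,\infty)$. The function $\varphi$ is even, has integral one and decays exponentially. Hence $k/2\le h\le h_0$ and $\int_0^\infty h<\infty$. Moreover $-h'$ is the convolution of $\varphi$ with the non-zero positive measure $-dk$. The derivative bounds now follow from $|\varphi'|\le\ve\varphi$ and $|\varphi''|\le\ve^2\varphi$.
\end{proof}

For a constant $a>0$ we put
$$\nu(s)=\ve^{-2}+a\int_s^\infty h.$$
Let $\mathbb H=\{\operatorname{Im}z>0\}$ carry the metric $g_P$ of curvature $-1$, with area form $\omega_P$, unitary coframe $\xi_P=dz/(\sqrt2\operatorname{Im}z)$ and connection form $\varpi$. Both examples will have a $J$-holomorphic projection onto $\mathbb H$, and hence a non-constant bounded $J$-holomorphic function.

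\begin{proof}[Proof of Theorem \ref{sharp}(a)]
On $\mathbb C^{n-1}$ let $t=\frac12\log(1+|w|^2)$ and $g_0=e^{-2t}|dw|^2$. The canonical Laplacian $\Delta_0$ of $g_0$ is $e^{2t}$ times the Euclidean one. Therefore
$$|dt|_{g_0}\le1,\qquad\Delta_0t=2(n-1)-\frac{2|w|^2}{1+|w|^2}\ge2.$$
Take $a=2$ and $\ve<1/(2h_0)$. Define $s\ge0$ as a function of $t$ by $ds/dt=h(s)$ and $s(0)=0$. On $M=\mathbb H\times\mathbb C^{n-1}$ set
$$g=\nu(s)\,g_P+h(s)^2g_0=e^{2\psi_1}g_P+e^{2\psi_2}|dw|^2,$$
where $\psi_1=\frac12\log\nu$ and $\psi_2=\log h-t$. The function $s$ is proper on $\mathbb C^{n-1}$ and $|ds|_g\le1$. Since also $\nu\ge\ve^{-2}$, the metric is complete. Moreover $\rho\ge s$ if the base point has $w=0$.

By \eqref{connection}, the connection matrix is diagonal. Its entries are $\varpi+\del\psi_1-\ov\del\psi_1$ on the first factor and $\del\psi_2-\ov\del\psi_2$ on the second. On functions of $w$ we have $\Delta=h^{-2}\Delta_0$. By \eqref{lap}, the eigenvalues of $R'$ are
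\begin{align*}
-\nu^{-1}-\Delta\psi_1&\ge\nu^{-1}\bigl(-1-\tfrac12\Delta\nu\bigr)=\nu^{-1}\bigl(-1+\Delta_0t+2h'|dt|_{g_0}^2\bigr)>0,\\
-\Delta\psi_2&=h^{-2}\bigl((1-h')\Delta_0t-hh''|dt|_{g_0}^2\bigr)>0.
\end{align*}
Finally
$$|\tau|\le C(n)(|d\psi_1|_g+|d\psi_2|_g)\le C(n)h^{-1}(h^2/\nu+|h'|+1)\le3C(n)/h.$$
Choosing $\Lambda\ge3C(n)$ at the outset gives $|\tau|\le\kappa(\rho)$.
\end{proof}

For part (b) we first construct a model. In it, the positive curvature of $\mathbb{CP}^2$ is transferred to a non-compact fibre by letting the almost complex structure of the fibre vary over the base.

Let $B=\mathbb{CP}^2$ with the Fubini--Study form $\omega_B$ and a local unitary coframe $\theta^1,\theta^2$. For $\delta\ge0$, consider on $\mathbb R^4$ the coframe
$$e=(e^1,e^2,e^3,e^4)=(dx,\ \exp(\delta x)\,dy,\ dp,\ dq)$$
and the symplectic form $e^1\wedge e^2+e^3\wedge e^4$. Given a smooth map $S:B\to Sp(4,\mathbb R)$, put $\hat e=Se$ and
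\begin{equation}\label{eta}
\eta^1=(\hat e^1+\sqrt{-1}\,\hat e^2)/\sqrt2,\qquad\eta^2=(\hat e^3+\sqrt{-1}\,\hat e^4)/\sqrt2.
\end{equation}
Declaring $\theta^1,\theta^2,\eta^1,\eta^2$ to be a unitary coframe of $(1,0)$-forms defines an almost-K\"ahler metric $g_0$ on $B\times\mathbb R^4$.

\begin{lemma}\label{model}
One can choose $S$ and $\delta,c>0$ so that $g_0$ has $R'\ge c$ and $g_0(e^1,e^3)\ge c$.
\end{lemma}

\begin{proof}
We need a smooth map $m$ from $B$ to the symmetric complex $2\times2$ matrices such that
\begin{equation}\label{generic}
(\ov\del m)(b)\,v\ne0\quad\text{for all }b\in B,\ v\in\mathbb C^2\setminus\{0\}.
\end{equation}
Choose a finite-dimensional complex vector space $\mathcal W$ of such matrix-valued maps, large enough that $(\ov\del m)(b)$ takes every possible value at each $b$. For fixed $(b,[v])\in B\times\mathbb{CP}^1$, the equation $(\ov\del m)(b)v=0$ defines a subspace of $\mathcal W$ of real codimension $8$. Since $B\times\mathbb{CP}^1$ has real dimension $6$, Sard's theorem shows that almost every $m\in\mathcal W$ satisfies \eqref{generic}.

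Let $S_0$ be the constant symplectic matrix with $S_0e=(e^1,e^2+e^4,e^3-e^1,e^4)$. For $S=S_0$ we have $g_0(e^1,e^3)=1$. We take $S=S_1S_0$, where $S_1$ acts on the column $(\eta,\ov\eta)$ by
$$\exp\begin{pmatrix}0&rm\\r\ov m&0\end{pmatrix}$$
and $r>0$ is small. The matrix $S_1$ is symplectic because $m$ is symmetric, and $g_0(e^1,e^3)\ge1/2$ for small $r$.

First let $\delta=0$. Then $d\eta=\alpha\wedge\eta+\beta\wedge\ov\eta$, where $\alpha$ and $\beta$ are the blocks of $dS_1S_1^{-1}$. Thus $\alpha$ is skew-Hermitian, $\beta$ is symmetric, and
$$d\alpha=\alpha\wedge\alpha+\beta\wedge\ov\beta,\qquad\beta=U_i\theta^i+V_i\ov{\theta^i}=r\,dm+O(r^2),$$
with symmetric matrices $U_i,V_i$. By \eqref{connection}, the diagonal blocks of the connection matrix are the Fubini--Study connection and $-\alpha$. The lower off-diagonal block has columns $U_i\ov\eta$.

Every term in the off-diagonal blocks of the curvature is the product of a $1$-form on $B$ with one of $\eta^j,\ov{\eta^j}$, and so has trace zero. On the base, $R'$ is the Ricci curvature of $B$ plus $O(r^2)$. On the fibre, the curvature is
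$$-\beta\wedge\ov\beta-\sum_i(U_i\ov\eta)\wedge(U_i\ov\eta)^*,$$
and its trace is
$$\sum_i\bigl(-U_iU_i^*+V_iV_i^*+U_iU_i^*\bigr)=\sum_iV_iV_i^*.$$
For small $r$ this is positive definite, by \eqref{generic}. Fix such an $r$, so that $R'>0$ when $\delta=0$.

For general $\delta$, the coefficients of $d\theta^i$ and $d\eta^j$ in our coframe are functions on $B$ that depend affinely on $\delta$. Hence $R'$ depends only on $\delta$ and on the point of the compact manifold $B$, and does so continuously. It stays uniformly positive for small $\delta>0$.
\end{proof}

We now rescale the model by the factor $h$ and attach $\mathbb H$. To keep $\omega$ closed while the base shrinks, we twist the $q$-direction into the Hopf bundle, as in the Calabi ansatz.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]It suffices to treat $n=5$, since we can then take the product with $\mathbb{CP}^{n-5}$. Fix $S,\delta,c$ as in Lemma \ref{model}, and let $a=6/(\delta c)$. Choose $\Lambda\ge1$ larger than twice the suprema of $|\tau|$ and $|e^3|$ in the model. This fixes $h_0$. The parameter $\ve$ is chosen last, and the constants in $O(\cdot)$ do not depend on it.

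\emph{The metric.} Let $\vartheta$ be a connection form on the Hopf bundle $S^5\to B$, scaled so that $d\vartheta=\omega_B$. Let $\lambda=\sqrt2\operatorname{Re}\xi_P$, so that $d\lambda=\omega_P$. On
$$M=\mathbb H\times S^5\times\mathbb R^3,$$
with coordinates $(x,y,s)$ on the last factor, put $\gamma=\vartheta+\delta^{-1}\exp(\delta x)\,dy$ and
$$E^1=h\,dx,\quad E^2=h\exp(\delta x)\,dy,\quad E^3=ds,\quad E^4=2hh'\gamma-ah\lambda.$$
Define $\eta^1,\eta^2$ by \eqref{eta} with $\hat e=SE$, and let $\xi=\nu^{1/2}\xi_P$. We declare
$$\xi,\quad h\theta^1,\quad h\theta^2,\quad\eta^1,\quad\eta^2$$
to be a unitary coframe of $(1,0)$-forms, indexed by $0,\dots,4$. It is a coframe because $h'\ne0$. The fundamental form is
$$\omega=\nu\omega_P+h^2\omega_B+E^1\wedge E^2+E^3\wedge E^4=d(h^2\gamma+\nu\lambda).$$
So $M$ is almost-K\"ahler, and the projection to $\mathbb H$ is $J$-holomorphic.

Since $|ds|\le\Lambda$, the function $s$ is bounded on any path of finite length. The projections of such a path to $\mathbb H$ and to the complete plane $(\mathbb R^2,dx^2+\exp(2\delta x)dy^2)$ then have finite length as well. Hence $M$ is complete. Moreover $\rho\ge|s|/\Lambda$ if the base point has $s=0$.

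\emph{The connection.} We have $dE^3=0$ and
\begin{align*}
dE^1&=\frac{h'}hE^3\wedge E^1,\qquad dE^2=\frac{h'}hE^3\wedge E^2+\frac\delta hE^1\wedge E^2,\\
dE^4&=\Bigl(\frac{h'}h+\frac{h''}{h'}\Bigr)E^3\wedge E^4+\frac{2h'}h\bigl(h^2\omega_B+E^1\wedge E^2\bigr)+\frac{ahh''}{h'}E^3\wedge\lambda-ah\,\omega_P,\\
d\xi&=(d\psi-\varpi)\wedge\xi,\qquad\text{where }\psi=\tfrac12\log\nu.
\end{align*}
Let $\sigma=\nu^{-1/2}\le\ve$. The forms $\lambda$ and $\varpi$ are $O(\sigma)$, and $\omega_P$ and $d\psi$ are $O(\sigma^2)$. By Lemma \ref{h}, the coefficients in the derivatives of the last four members of the coframe are $h^{-1}$ times those of the model, up to errors $O(\ve)$. The only terms in these derivatives that involve $\xi$ or $\ov\xi$ come from the last two terms of $dE^4$, and they are $O(\ve\sigma)$. Also $d\xi=O(\ve)$.

It follows that $|\tau|\le\Lambda/(2h)+O(\ve)$. For small $\ve$ this gives
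$$|\tau|\le\Lambda/h\le\kappa(|s|/\Lambda)\le\kappa(\rho).$$
By \eqref{connection}, for $1\le i,j\le4$ the coefficients of $\theta^i_j$ are $h^{-1}$ times those of the model up to $O(\ve)$, while
$$\theta^j_0=O(\ve\sigma),\qquad\theta^0_0=\varpi+\del\psi-\ov\del\psi=O(\ve).$$

\emph{The curvature.} Each error coefficient above is a sum of products of a smooth function on $B$ with one of the functions
$$h'/h,\qquad h''/h',\qquad\sigma hh''/h',\qquad\sigma^2h,\qquad\sigma.$$
By Lemma \ref{h}, its derivatives along the unitary frame satisfy the same bound multiplied by $C/h$. Also $(h^{-1})'=O(\ve/h)$. For small $\ve$ we conclude that
\begin{equation}\label{blocks}
(R'^{\,i}_j)_{i,j\ge1}\ge\frac c{h^2}-O\Bigl(\frac\ve h\Bigr)\ge\frac c{2h^2},\qquad R'^{\,j}_0=O\Bigl(\frac{\ve\sigma}h\Bigr)\quad(j\ge1).
\end{equation}
By \eqref{lap}, the remaining entry is
\begin{equation}\label{corner}
R'^{\,0}_0=-\sigma^2-\Delta\psi+O(\ve^2\sigma^2)\ge\sigma^2\bigl(-1-\tfrac12\Delta\nu-O(\ve^2)\bigr).
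\end{equation}

It remains to compute $\Delta\nu$, and here $\Delta=\Delta_g$. Let $Z$ be the vertical field on $S^5$ with $\vartheta(Z)=1$. The vector fields dual to $E^1,\dots,E^4$ are
$$X_1=h^{-1}\del_x,\quad X_2=h^{-1}\bigl(\exp(-\delta x)\del_y-\delta^{-1}Z\bigr),\quad X_3=\del_s,\quad X_4=\frac Z{2hh'}.$$
The volume form is a constant multiple of
$$\nu h^7|h'|\exp(\delta x)\;\omega_P\wedge\omega_B^2\wedge\vartheta\wedge dx\wedge dy\wedge ds.$$
So the divergences of $X_1,\dots,X_4$ are $\delta/h$, $0$, $O(\ve)$ and $0$. The gradient of $s$ is $\sum_kg(E^3,E^k)X_k$. Its coefficients $g(E^3,E^k)=g_0(e^3,e^k)$ are functions on $B$, and are annihilated by all the $X_k$. Hence $\Delta s\ge\delta c/h-O(\ve)$, and
$$-\Delta\nu=ah\,\Delta s+ah'|ds|^2\ge6-O(\ve).$$
For small $\ve$, \eqref{corner} now gives $R'^{\,0}_0\ge\sigma^2$. Together with \eqref{blocks}, this shows that $R'$ is positive definite once $\ve$ is small enough.
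\end{proof}

\end{document}
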